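\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, bm, enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pfin}{\mathfrak P_{\mathrm{fin}}}
\newcommand{\Pthree}{\mathfrak P_{3}}
\newcommand{\Pn}{\mathfrak P_{n}}
\newcommand{\clo}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\algA}{\alg{A}}
\newcommand{\lem}{\leq_{\mathrm{m}}}
\newcommand{\eqm}{\equiv_{\mathrm{m}}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Clo}{Clo}

\begin{document}
\title[The number of clones up to minor-equivalence]{The number of Mal'cev clones, and of all clones, over a finite set up to minor-equivalence}
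\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti, Kompatscher, Rossi and Vucaj showed that the Mal'cev clones over a three-element set form ten classes up to minion homomorphisms. We prove that over an $n$-element set the number of classes is finite if and only if $n\leq 4$. For $n\geq 5$ there is an infinite ascending chain. We also show that without the Mal'cev operation there are continuum many classes already over three elements: the power set of the natural numbers embeds into the order of three-element clones. This determines the cardinality of the pp-constructability poset of finite structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

There are countably many clones on a two-element set~\cite{Post} and continuum many on every larger finite set~\cite{YM}. The numbers are smaller for \emph{Mal'cev clones}, that is, clones with an operation $d$ satisfying $d(x,y,y)\approx d(y,y,x)\approx x$. On three elements there are finitely many of them, and Bulatov listed them all~\cite{Bulatov}. From four elements on there are infinitely many by a result of Idziak~\cite{Idziak}, but only countably many by a theorem of Aichinger, Mayr and McKenzie~\cite{AMM}.

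This paper answers the same counting questions for clones up to \emph{minor-equivalence}. Two clones are minor-equivalent if there are minion homomorphisms between them in both directions. Barto, Opr\v{s}al and Pinsker~\cite{BOP} showed that minion homomorphisms between polymorphism clones correspond to pp-constructions between finite structures. In particular, the complexity of a constraint satisfaction problem depends only on the minor-equivalence class of the polymorphism clone of its template. The classes of clones on finite sets form a poset $\Pfin$, and those with a representative on $n$ elements form a subposet $\Pn$.

Minor-equivalence identifies many clones. The poset $\mathfrak P_2$ is a countably infinite lattice~\cite{BV}. The continuum many self-dual clones on three elements collapse to countably many classes, although continuum many remain up to clone homomorphisms~\cite{BVZ}. Further known parts of $\Pfin$ include its submaximal elements~\cite{VZ,MS}, the classes of smooth digraphs~\cite{BSV}, and two families of multisorted Boolean clones~\cite{BK,Olsak}. All of these are countable. Whether $\Pthree$ or $\Pfin$ is uncountable has remained open, see~\cite{BV,BK} and~\cite[Section~9]{FKRV}. For \emph{minions}, which need not be closed under composition, Kazda and Moore obtained continuum many classes from near-unanimity functions (see~\cite[Section~5.5]{Juhrich}). Their construction does not carry over to clones, since only countably many clones on a finite set contain a near-unanimity operation.

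The closest earlier work is that of Fioravanti, Kompatscher, Rossi and Vucaj. They proved that the Mal'cev clones on three elements form exactly ten classes~\cite[Theorem~8.2]{FKRV}, and asked what happens on larger sets and in the rest of $\Pthree$~\cite[Problems~9.1 and~9.2]{FKRV}. We determine the size of the answer in both directions.

Our first main result, Theorem~\ref{thm:malcev}, says that \emph{the Mal'cev clones on an $n$-element set form finitely many classes if and only if $n\leq4$}. On four elements, where there are infinitely many Mal'cev clones, all but finitely many of the idempotent ones are minor-equivalent to the affine clone modulo $2$ or modulo $4$. On five elements we construct an infinite ascending chain of classes. Infinite descending chains and infinite antichains in $\Pfin$ were known~\cite{BV,BSV}, but we are not aware of an earlier ascending chain.

Our second main result, Theorem~\ref{thm:continuum}, says that \emph{the power set of $\N$, ordered by inclusion, embeds into $\Pthree$}. Hence $\Pthree$ and $\Pfin$ have the cardinality of the continuum, and there is an order embedding of all of $\Pfin$ into $\Pthree$. The clones we use are conservative, contain a semilattice operation, and generate congruence distributive varieties. So the ten classes of~\cite{FKRV} become continuum many as soon as congruence permutability is relaxed to congruence modularity. Figure~\ref{fig:numbers} summarizes the counts.

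\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc}
 & $n=2$ & $n=3$ & $n=4$ & $n\geq5$\\
\hline
Mal'cev clones & $4$ \cite{BV} & $10$ \cite{FKRV} & finite & $\aleph_0$\\
all clones & $\aleph_0$ \cite{BV} & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{\aleph_0}$
\end{tabular}
\caption{The number of minor-equivalence classes over an $n$-element set. The entries without a reference are proved in this paper.}
\label{fig:numbers}
\end{figure}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. The next three sections are independent of each other.
\begin{enumerate}[(i)]
\item Section~\ref{sec:four} treats Mal'cev clones on at most four elements.
\item Section~\ref{sec:five} constructs the ascending chain on five elements.
\item Section~\ref{sec:three} constructs continuum many classes on three elements.
\end{enumerate}
The main theorems are assembled in Section~\ref{sec:main}, and Section~\ref{sec:future} lists some questions that remain open.

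\section{Preliminaries}\label{sec:prelim}

All clones and algebras in this paper have finite domains. Tuples are written in boldface, and $[n]=\{1,\dots,n\}$. We write $\Clo(F)$ for the clone generated by a set $F$ of operations, $\Clo(\algA)$ for the clone of term operations of an algebra $\algA$, and $\Pol(\Gamma)$ for the clone of operations preserving all relations in $\Gamma$. An operation $f$ is \emph{idempotent} if $f(x,\dots,x)\approx x$, and \emph{conservative} if it always returns one of its arguments. By $\clo Z_m$ we denote the clone generated by $x-y+z$ on $\Z_m$. It consists of the operations $\sum_i w_ix_i$ with $\sum_i w_i=1$.

\subsection{Minors and minion homomorphisms}
A \emph{minor} of an $n$-ary operation $f$ is an operation $f_\sigma(x_1,\dots,x_r)=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$, where $\sigma\colon[n]\to[r]$. A \emph{minion homomorphism} is an arity-preserving map $\xi\colon\clo C\to\clo D$ with $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and $\sigma$. We write $\clo C\lem\clo D$ if one exists, and $\clo C\eqm\clo D$ if also $\clo D\lem\clo C$. Inclusions and restrictions to invariant subsets are minion homomorphisms.

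A \emph{minor condition} is a finite set of identities with exactly one function symbol on each side. We write $\clo C\models\Sigma$ if the symbols of $\Sigma$ can be interpreted in $\clo C$ so that the identities hold. An example is $d(x,y,y)\approx d(y,y,x)\approx d(x,x,x)$, whose solutions are called \emph{quasi Mal'cev operations}.

\begin{theorem}[\cite{BOP}]\label{thm:bop}
Let $\clo C$ and $\clo D$ be clones on finite sets.
\begin{enumerate}
\item $\clo C\lem\clo D$ if and only if $\clo D$ satisfies every minor condition that $\clo C$ satisfies.
\item $\clo C$ is minor-equivalent to an idempotent clone on a set that is no larger than the domain of $\clo C$.
\end{enumerate}
\end{theorem}

The following simple observation lets us enlarge the domain.

\begin{lemma}\label{lem:padding}
Let $\clo C$ be a clone on $A$ and let $|B|\geq|A|$. There is a clone $\clo C'\eqm\clo C$ on $B$, which is a Mal'cev clone if $\clo C$ is one.
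\end{lemma}
\begin{proof}
Fix a surjection $\pi\colon B\to A$ with a right inverse $s$. Let $\clo C'$ consist of all $f$ for which there is $\bar f\in\clo C$ with $\pi(f(\bm x))=\bar f(\pi(\bm x))$ for all $\bm x$. The maps $f\mapsto\bar f$ and $g\mapsto s(g(\pi(\bm x)))$ are minion homomorphisms. If $d\in\clo C$ is a Mal'cev operation, redefine $s(d(\pi(\bm x)))$ to be $x$ on all triples $(x,y,y)$ and $(y,y,x)$. The result is a Mal'cev operation in $\clo C'$.
\end{proof}

\subsection{Mal'cev algebras and their invariant relations}
A \emph{section} of an algebra is a quotient of one of its subalgebras. An operation that preserves all subuniverses and all congruences of subalgebras induces an operation on every section. In an idempotent algebra, congruence classes are subuniverses.

Let $\algA$ have a Mal'cev term $d$, and let $\alpha,\beta$ be congruences. We say that $\alpha$ \emph{centralizes} $\beta$ if the relation
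\[T(\alpha,\beta)=\{(x,y,z,d(x,y,z))\mid x\mathrel\alpha y\mathrel\beta z\}\]
is invariant under $\algA$. This does not depend on the choice of $d$. The congruence $\alpha$ is \emph{Abelian} if it centralizes itself, and its \emph{centralizer} is the largest congruence that it centralizes. The \emph{monolith} of a subdirectly irreducible algebra is its least non-zero congruence. We refer to~\cite{FM} for commutator theory, and use the following facts.

\begin{lemma}[{\cite[Lemmas~3.3, 4.1 and~4.2]{FKRV}}]\label{lem:facts}
Let $\algA$ be an algebra with a Mal'cev term $d$.
\begin{enumerate}
\item If $\alpha\leq\beta$, $\alpha$ centralizes $\beta$, and $a\mathrel\beta b$, then $x\mapsto d(x,a,b)$ is a bijection from the $\alpha$-class of $a$ to the $\alpha$-class of $b$.
\item If $|A|=3$, then $\algA$ has at most one congruence other than $0_A$ and $1_A$. If its monolith is Abelian, then the monolith is its own centralizer.
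\end{enumerate}
\end{lemma}

Let $\algA_1,\dots,\algA_m$ be subdirectly irreducible sections of $\algA$ with Abelian monoliths, and let $\nu_j$ be the centralizer of the monolith of $\algA_j$. We call a subdirect product $R\leq\algA_1\times\dots\times\algA_m$ a \emph{parallel relation} of $\algA$ if
\[r_i\mathrel{\nu_i}s_i\iff r_j\mathrel{\nu_j}s_j\qquad\text{for all }\bm r,\bm s\in R\text{ and }i,j\in[m].\]
The classes of $\nu_1\times\dots\times\nu_m$ in $R$ are the \emph{blocks} of $R$. For every $j$, they are in bijection with the classes of $\nu_j$.

The next theorem is the description of critical relations by Kearnes and Szendrei~\cite[Theorem~2.5]{KS}, in the Mal'cev case as stated in~\cite[Theorem~3.8 and the paragraph after it]{FKRV}. We combine it with the fact that a clone is determined by its critical relations.

\begin{theorem}\label{thm:ks}
Let $\algA$ be a finite Mal'cev algebra, and let $h$ be an operation on $A$ that preserves all subuniverses and all congruences of subalgebras. Then $h\in\Clo(\algA)$ if and only if the operations induced by $h$ on the sections preserve all isomorphisms between sections and all parallel relations.
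\end{theorem}

\section{Mal'cev clones over at most four elements}\label{sec:four}

We say that a Mal'cev algebra \emph{has Abelian centralizers} if, in each of its subdirectly irreducible sections with an Abelian monolith, the centralizer of the monolith is Abelian. We first note that there are only finitely many such clones. We then show that all other idempotent Mal'cev clones on four elements lie in two classes.

\subsection{Algebras with Abelian centralizers}
The following is a special case of the finiteness theorem of Kearnes and Szendrei for algebras in residually small varieties~\cite{KS}. We include a short proof.

\begin{proposition}\label{prop:abelian}
On a set with at most four elements, only finitely many clones are of the form $\Clo(\algA)$ for a Mal'cev algebra $\algA$ with Abelian centralizers.
\end{proposition}
\begin{proof}
Let $N=4^4$. It suffices to show that $\Clo(\algA)$ contains every operation $h$ all of whose $N$-ary minors lie in $\Clo(\algA)$. If such an $h$ is applied to tuples from an invariant relation, and at most $N$ of these tuples are distinct, then the result lies in the relation. In particular, $h$ preserves all invariant relations of arity at most four. So $h$ acts on the sections, preserves the isomorphisms between them, and preserves $T(\nu,\nu)$ for every Abelian congruence $\nu$ of a section.

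Let $R$ be a parallel relation and let $\bm r_1,\dots,\bm r_n\in R$, where $n$ is the arity of $h$. Choose a representative in each of the at most four blocks, and let $\bm s_i$ represent the block of $\bm r_i$. Put
\[\bm t_k=h(\bm r_1,\dots,\bm r_k,\bm s_{k+1},\dots,\bm s_n),\qquad
\bm u_k=h(\bm s_1,\dots,\bm s_{k-1},\bm r_k,\bm s_{k+1},\dots,\bm s_n).\]
The tuples $\bm t_0$ and $\bm u_k$ lie in $R$, since they involve at most five distinct arguments. As $h$ preserves each $T(\nu_j,\nu_j)$, we have $\bm t_k=d(\bm t_{k-1},\bm t_0,\bm u_k)$. Hence $\bm t_n\in R$ by induction, and Theorem~\ref{thm:ks} applies.
\end{proof}

\begin{lemma}\label{lem:twocases}
Let $\algA$ be a Mal'cev algebra with $|A|\leq4$ that does not have Abelian centralizers. Then $|A|=4$, and $\algA$ is subdirectly irreducible with an Abelian monolith $\mu$. If $\nu$ is the centralizer of $\mu$, then one of the following holds:
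\begin{enumerate}
\item $\nu$ has two classes of size two, and $\mu$ has three classes;
\item $\nu=1_A$, and $\mu$ has two classes of size two.
\end{enumerate}
\end{lemma}
\begin{proof}
Some section has an Abelian monolith $\mu$ with centralizer $\nu>\mu$. This section is not simple, so by Lemma~\ref{lem:facts}(2) it has four elements and is $\algA$ itself. One $\nu$-class contains a non-trivial $\mu$-class, and one $\nu$-class contains at least two $\mu$-classes. If these two $\nu$-classes are different, we get~(1). If they coincide, Lemma~\ref{lem:facts}(1) gives~(2).
\end{proof}

In both cases we use a special Mal'cev term. The composition below goes back to Carbonnel~\cite{Carbonnel}, who used it for conservative operations.

\begin{lemma}\label{lem:minority}
Every Mal'cev algebra has a Mal'cev term that acts as $x+y+z \bmod 2$ on every two-element section.
\end{lemma}
\begin{proof}
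Let $d_0$ be a Mal'cev term. Put $u=d_0(x,y,z)$ and $d(x,y,z)=d_0(y,d_0(z,u,x),u)$. Direct substitution gives $d(x,y,y)=x$ and $d(x,x,z)=z$. On a two-element section $\{x,y\}$, let $z=x$. If $u=x$, then $d(x,y,x)=d_0(y,x,x)=y$. If $u=y$, then $d(x,y,x)=d_0(y,y,y)=y$.
\end{proof}

For the rest of this section, $d$ denotes such a term.

\subsection{Algebras with a non-central monolith}
The operations in the next proof are a four-element version of those in~\cite[Lemma~7.1]{FKRV}.

\begin{proposition}\label{prop:noncentral}
If $\algA$ is idempotent and as in Lemma~\ref{lem:twocases}(1), then $\Clo(\algA)\eqm\clo Z_2$.
\end{proposition}
\begin{proof}
The non-trivial $\mu$-class is a two-element Abelian subalgebra. Restriction to it shows $\Clo(\algA)\lem\clo Z_2$.

By Lemma~\ref{lem:facts}(2), applied to $\algA/\mu$, the congruences of $\algA$ are $0_A<\mu<\nu<1_A$. The three-element sections are $\algA/\mu$ and the three-element subalgebras, and $\nu$ induces a congruence with two classes on each of them. Thus every section $\alg D$ with $|D|\geq2$ has exactly one congruence $\nu_D$ with two classes, and these classes have at most two elements.

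For odd $k$, define an operation $F_k^D$ on $D$ as follows. Exactly one $\nu_D$-class contains an odd number of the $k$ arguments. Exactly one element of this class occurs an odd number of times, and $F_k^D$ returns that element. We check with Theorem~\ref{thm:ks} that $F_k^A\in\Clo(\algA)$.

The operation $F_k^A$ is conservative, and it restricts to $F_k^S$ on every subalgebra $\alg S$ with $|S|\geq2$. The only proper quotient maps from subalgebras onto non-trivial algebras are $\alg S\to\alg S/\nu_S$ and $\algA\to\algA/\mu$, and they commute with the operations $F_k$ by definition. So $F_k^A$ induces $F_k^D$ on each non-trivial section $\alg D$. Since $\nu_D$ is unique, isomorphisms between sections are preserved.

Let $R\leq\algA_1\times\dots\times\algA_m$ be a parallel relation. If $|A_j|=2$, then $\nu_j$ is the full relation. Otherwise $\nu_j=\nu_{A_j}$, by Lemma~\ref{lem:facts}(2) and the assumption on $\algA$. Hence $R$ has at most two blocks, and all $\nu_j$-classes have at most two elements. Given $\bm r_1,\dots,\bm r_k\in R$, exactly one block contains an odd number of them, say $\bm r_1,\dots,\bm r_l$. In every coordinate, $F_k(\bm r_1,\dots,\bm r_k)$ is the value that occurs an odd number of times among $\bm r_1,\dots,\bm r_l$. The $\nu_j$-classes are subuniverses, so by Lemma~\ref{lem:minority}
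\[F_k(\bm r_1,\dots,\bm r_k)=d(\dots d(d(\bm r_1,\bm r_2,\bm r_3),\bm r_4,\bm r_5)\dots,\bm r_{l-1},\bm r_l)\in R.\]

Thus $F_k^A\in\Clo(\algA)$ for all odd $k$. The value of $F_k^A$ depends only on the set of elements that occur an odd number of times. Therefore $\sum_{i\in I}x_i\mapsto F^A_{|I|}((x_i)_{i\in I})$ is a minion homomorphism from $\clo Z_2$ to $\Clo(\algA)$.
\end{proof}

\subsection{Algebras with a central monolith}
The \emph{degree} of a Boolean function is the degree of the multilinear polynomial over $\Z_2$ that represents it. For a Boolean function $p$ let
\[p^*(\bm x)=p(\bm x)+p(\bm x+\bm 1),\qquad\text{where }\bm 1=(1,\dots,1).\]
We call $p$ \emph{even} if $p^*=0$ and $p(\bm 0)=0$.

\begin{lemma}\label{lem:degree}
Let $P$ be a set of Boolean functions that is closed under minors and under sums of functions of equal arity. If $P$ contains a function of degree $s\geq1$, then it contains every even function of degree at most $s$.
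\end{lemma}
\begin{proof}
We may assume that $p\in P$ has degree $s$ and contains the monomial $x_1\cdots x_s$. For $I\subseteq[s]$, let $p_I$ be the minor of $p$ in which all $x_i$ with $i\notin I$ are replaced by a new variable $x_0$. In $\sum_I p_I$, every monomial that misses one of $x_1,\dots,x_s$ cancels. So $\sum_Ip_I=\prod_{i\in[s]}(x_0+x_i)$. Taking minors, we see that $P$ contains all products $\prod_{i\in J}(x_1+x_i)$ with $1\leq|J|\leq s$. An even function $q$ satisfies $q(\bm x)=q(0,x_1+x_2,\dots,x_1+x_n)$. If its degree is at most $s$, it is therefore a sum of such products.
\end{proof}

\begin{proposition}\label{prop:central}
If $\algA$ is idempotent and as in Lemma~\ref{lem:twocases}(2), then $\Clo(\algA)\eqm\clo Z_2$ or $\Clo(\algA)\eqm\clo Z_4$.
\end{proposition}
\begin{proof}
Let $\clo C=\Clo(\algA)$. We identify $A$ with $\Z_2^2$ so that $\mu$ is the kernel of the first projection, and write $u_i=(x_i,z_i)$. By Lemma~\ref{lem:facts}(1),
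\begin{equation}\label{eq:central}
d(u,u',v)=u+u'+v\qquad\text{whenever }u\mathrel\mu u'.
\end{equation}
Every $f\in\clo C$ preserves $\mu$ and $T(\mu,1_A)$. By~\eqref{eq:central}, this means that adding a vector $\bm e$ to $\bm z$ changes only the second component of $f(\bm u)$, and by an amount that depends only on $\bm e$. This amount is then additive in $\bm e$, so
\[f(u_1,\dots,u_n)=(\varphi(\bm x),\ \bm a\cdot\bm z+c(\bm x))\]
for a vector $\bm a\in\Z_2^n$ and Boolean functions $\varphi$ and $c$. We write $f=[\varphi,\bm a,c]$. By idempotence, $\bm a\cdot\bm 1=1$ and $c(\bm 0)=c(\bm 1)=0$.

Let $P$ be the set of all $p$ such that $(x_1,z_1+p(\bm x))$ is an operation of $\clo C$. This is the \emph{difference clonoid} used in~\cite{Kompatscher,Wynne}. From~\eqref{eq:central} we obtain:
\begin{equation}\label{eq:difference}
\text{if }[\varphi,\bm a,c]\in\clo C,\text{ then }\quad[\varphi,\bm a,c+p]\in\clo C\iff p\in P.
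\end{equation}
It follows that $P$ is closed under sums and minors.

Restriction to a $\mu$-class shows $\clo C\lem\clo Z_2$. The operation $m(u_1,u_2,u_3)=u_1+u_2+u_3$ on $\Z_2^2$ generates a clone isomorphic to $\clo Z_2$. So $\clo C\eqm\clo Z_2$ if $m\in\clo C$. From now on we assume $m\notin\clo C$, and we prove $\clo C\eqm\clo Z_4$.

We first claim that $\varphi(\bm x)=\bm a\cdot\bm x$ for all $[\varphi,\bm a,c]\in\clo C$. If this fails at some $\bm x$, then identifying variables according to $\bm x$ gives a binary operation $b=[\varphi,\bm a,c]$ for which it fails. If $\varphi$ is a projection, then $b=[x_1,(0,1),c]$ after possibly exchanging the variables. Otherwise $\varphi$ is $\wedge$ or $\vee$, and we replace $b$ by $d(b(u_1,u_2),b(u_2,u_1),u_1)$, which has that form by~\eqref{eq:central}. Let $t=d(u_1,u_2,u_3)$, whose first component is $s=x_1+x_2+x_3$. Then
\[d(b(t,u_1),b(t,u_2),b(t,u_3))=\Big(s,\ z_1+z_2+z_3+\sum_{i=1}^3c(s,x_i)\Big).\]
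Unary Boolean functions are affine, so $\sum_ic(s,x_i)=c(s,s)=0$. This gives $m\in\clo C$, a contradiction, and the claim follows.

We now abbreviate $[\bm a\cdot\bm x,\bm a,c]$ to $[\bm a,c]$. These operations compose by the rule
\begin{equation}\label{eq:composition}
[\bm a,c]\circ([\bm b_1,c_1],\dots,[\bm b_n,c_n])=\Big[\sum_ia_i\bm b_i,\ c(\bm b_1\cdot\bm x,\dots,\bm b_n\cdot\bm x)+\sum_ia_ic_i(\bm x)\Big].
\end{equation}
Write $d=[\bm 1,c_d]$. Since $m\notin\clo C$, we have $c_d\notin P$, and in particular $c_d\neq0$. By the Mal'cev identities, $c_d$ vanishes outside $\{(0,1,0),(1,0,1)\}$. After possibly exchanging the names of the two $\mu$-classes, $c_d$ is therefore one of
\[\delta=(1+x_1)x_2(1+x_3),\qquad \varepsilon=\delta^*=(x_1+x_2)(x_2+x_3).\]

We regard $\clo Z_4$ as a clone on $A$ by identifying $(x,z)$ with $x+2z\in\Z_4$. The operation $\sum_iw_iu_i$ of $\clo Z_4$ becomes $[\bar{\bm w},q_{\bm w}]$. Here $\bar{\bm w}$ is $\bm w$ modulo $2$, and $q_{\bm w}(\bm x)$ is the second binary digit of $\sum_iw_ix_i$. The second binary digit of an integer $t\geq 0$ is $\binom t2\bmod 2$, so $q_{\bm w}$ has degree at most two. The residues $t$ and $1-t$ have the same second digit, so $q_{\bm w}$ is even. Note that $u_1-u_2+u_3=[\bm 1,\varepsilon]$, and that every $\bm a$ with $\bm a\cdot\bm1=1$ is of the form $\bar{\bm w}$. Moreover,
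\begin{equation}\label{eq:affine}
[\bar{\bm w},q_{\bm w}+p]\in\clo Z_4\quad\text{if $p$ has degree at most one and }p(\bm 0)=p(\bm 1)=0,
\end{equation}
since adding such a $p$ amounts to adding $2$ to an even number of the $w_i$.

\textbf{Case 1}: $c_d=\varepsilon$. Then $\clo Z_4=\Clo(d)\subseteq\clo C$. As $\varepsilon$ is even and not in $P$, Lemma~\ref{lem:degree} shows that all members of $P$ have degree at most one. By~\eqref{eq:difference} and~\eqref{eq:affine}, $\clo C=\clo Z_4$.

\textbf{Case 2}: $c_d=\delta$. Comparing $d(d(u_1,u_2,u_3),u_4,u_5)$ with $d(u_1,u_2,d(u_3,u_4,u_5))$, we find that $P$ contains
\[\delta(x_1,x_2,x_3)+\delta(x_1+x_2+x_3,x_4,x_5)+\delta(x_3,x_4,x_5)+\delta(x_1,x_2,x_3+x_4+x_5).\]
The monomial $x_1x_4x_5$ occurs in the second summand only. By Lemma~\ref{lem:degree}, $P$ contains every even function of degree at most three.

By~\eqref{eq:composition}, the map $\xi([\bm a,c])=[\bm a,c^*]$ preserves composition and projections. It sends $d$ to $[\bm1,\varepsilon]$, so it maps $\Clo(d)$ onto $\clo Z_4$. Given $[\bar{\bm w},q_{\bm w}]\in\clo Z_4$, choose $[\bar{\bm w},c]\in\Clo(d)$ with $c^*=q_{\bm w}$. By~\eqref{eq:composition}, $c$ has degree at most three. The function
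\[c_{\bm w}(\bm x)=(\bar{\bm w}\cdot\bm x)\,q_{\bm w}(\bm x)\]
also has degree at most three and satisfies $c_{\bm w}^*=q_{\bm w}$. So $c+c_{\bm w}$ is even and lies in $P$, which gives $[\bar{\bm w},c_{\bm w}]\in\clo C$. The map $[\bar{\bm w},q_{\bm w}]\mapsto[\bar{\bm w},c_{\bm w}]$ preserves minors, and hence $\clo Z_4\lem\clo C$.

For the converse, we show that $p^*$ has degree at most one for every $p\in P$. Otherwise Lemma~\ref{lem:degree}, applied to $\{p^*\mid p\in P\}$, yields a ternary $p\in P$ with $p^*=\varepsilon$. Then $p+\delta$ is even and ternary, so it lies in $P$. Thus $\delta\in P$, a contradiction.

Now let $[\bm a,c]\in\clo C$ and write $\bm a=\bar{\bm w}$. Then $p=c+c_{\bm w}\in P$ by~\eqref{eq:difference}, and $\xi([\bm a,c])=[\bar{\bm w},q_{\bm w}+p^*]\in\clo Z_4$ by~\eqref{eq:affine}. So $\xi$ witnesses $\clo C\lem\clo Z_4$.
\end{proof}

\section{Mal'cev clones over five elements}\label{sec:five}

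For $k\geq1$, let $\clo N_k$ be the set of all operations on $\Z_4$ of the form
\[w_1x_1+\dots+w_nx_n+2p(x_1,\dots,x_n),\]
where $p$ is an integer polynomial of degree at most $k$. The value of $2p$ depends only on the parities of the arguments, so $\clo N_k$ is a clone. These clones are a standard example of an infinite chain of Mal'cev clones (cf.~\cite{Idziak}). By Section~\ref{sec:four}, no such chain on four elements survives minor-equivalence. We prevent the collapse by splitting the residue $2$ into two elements that are exchanged by negation.

Let $A=\{-2,-1,0,1,2\}\subseteq\Z$. An operation $f$ on $A$ \emph{lifts} an operation $\bar f$ on $\Z_4$ if $f(\bm x)\bmod 4=\bar f(\bm x\bmod 4)$ for all $\bm x$. We call $f$ \emph{odd} if $f(-\bm x)=-f(\bm x)$ for all $\bm x$.

\begin{definition}
For $k\geq1$, let $\clo A_k$ be the clone of all idempotent odd operations on $A$ that lift an operation of $\clo N_k$.
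\end{definition}

To specify a lift of $\bar f$, we only have to choose a sign wherever $\bar f$ takes the value $2$. Suppose that $\bar f$ is idempotent and commutes with negation. Then $\bar f(\bm 0)=0$, so we can always choose the sign of the first non-zero argument. We call the result the \emph{standard lift} of $\bar f$. It is idempotent and odd.

\begin{lemma}\label{lem:akmalcev}
The clones $\clo A_1\subseteq\clo A_2\subseteq\cdots$ are Mal'cev clones.
\end{lemma}
\begin{proof}
Take the standard lift of $x-y+z$, and redefine it to be $x$ on the triples $(x,y,y)$ and $(y,y,x)$. The result is still an odd lift of $x-y+z$.
\end{proof}

\begin{definition}
For $j\geq1$, let $\Theta_j$ be the following minor condition on a ternary symbol $t$ and a $(j+1)$-ary symbol $g$:
\begin{align*}
t(x,y,z)&\approx t(x,z,y), \qquad t(x,x,y)\approx t(y,y,y),\\
g(x,y,\dots,y)&\approx t(x,y,y),\\
g(x,v_1,\dots,v_j)&\approx t(x,x,x)\qquad\text{for all }\bm v\in\{x,y\}^j\setminus\{(y,\dots,y)\}.
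\end{align*}
\end{definition}

\begin{proposition}\label{prop:chain}
For all $j,k\geq1$, we have $\clo A_k\models\Theta_j$ if and only if $j\leq k$.
\end{proposition}
\begin{proof}
Let $j\leq k$. We define a lift $t$ of $-x+y+z$. Put $t(x,x,y)=t(x,y,x)=y$. On every other triple with $-x+y+z\equiv2\pmod4$, choose the sign of $x$ if $x\neq0$, and the sign of the non-zero integer $y+z$ if $x=0$. Then $t\in\clo A_1$, and $t$ satisfies the first line of $\Theta_j$.

The operation $\bar g(x,v_1,\dots,v_j)=x+2\prod_i(v_i-x)$ lies in $\clo N_k$, is idempotent, and commutes with negation. Together with $-x+y+z$ it satisfies the last two lines of $\Theta_j$. Take its standard lift, and redefine it on the tuples $(x,\bm v)$ with $\bm v\in\{x,y\}^j$, for $x,y\in A$, as these two lines prescribe. The prescriptions overlap only on constant tuples, where they agree. They commute with negation and agree with $\bar g$ modulo $4$. This gives the required $g\in\clo A_k$.

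Conversely, let $t,g\in\clo A_k$ satisfy $\Theta_j$, and let them lift $\bar t,\bar g\in\clo N_k$. Adding $2$ to the last argument of $\bar t$ changes its value by a constant. This constant is $2$, because $t(0,0,0)=0$ and $t(0,0,2)=2$. Next,
\[t(0,1,-1)=t(0,-1,1)=-t(0,1,-1),\]
and $0$ is the only element of $A$ that is fixed by negation. So $t(0,1,-1)=0$, and therefore $\bar t(0,1,1)=2$. The identities for $g$ now give $\bar g(0,\bm v)=2v_1\cdots v_j$ for all $\bm v\in\{0,1\}^j$. Hence
\[\sum_{\bm v\in\{0,1\}^j}(-1)^{v_1+\dots+v_j}\,\bar g(0,\bm v)=2\quad\text{in }\Z_4.\]
This alternating sum vanishes for every polynomial of degree less than $j$. Since $\bar g$ is a polynomial of degree at most $k$, we get $j\leq k$.
\end{proof}

\section{Three-element clones without a Mal'cev operation}\label{sec:three}

As in the classical construction of Yanov and Muchnik~\cite{YM}, we give an infinite sequence of operations none of which is generated by the others. Here this independence has to be witnessed by minor conditions. Our conditions say that an operation ignores any one of its arguments, except the first, provided that the other arguments form a pattern prescribed by a graph.

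\subsection{The operations and the minor conditions}
For $q\geq3$, let $V_q=\{\pm1,\dots,\pm q\}$, and write $i\sim j$ if $|i|\neq|j|$. The graph $(V_q,\sim)$ is the complete graph on $2q$ vertices minus a perfect matching. It is connected, and its largest cliques have $q$ vertices.

We consider tuples $\bm u$ with positions indexed by $\{0\}\cup V_q$. For $i\sim j$ in $V_q$, let $\pi_{ij}(x,y,z)$ be the tuple with
\[x\text{ at the positions $0$ and $j$},\qquad z\text{ at position }i,\qquad y\text{ at the other $2q-2$ positions}.\]

\begin{definition}
For $q\geq3$, let $\Sigma_q$ be the minor condition
\[g(x,y)\approx g(y,x),\qquad f(\pi_{ij}(x,y,z))\approx g(x,y)\quad\text{for all $i\sim j$ in }V_q.\]
\end{definition}

A tuple $\bm u$ over $\{0,1,2\}$ is \emph{admissible} if it has no entry $2$, or if $\bm u=\pi_{ij}(a,b,2)$ for some $i\sim j$ and $a,b\in\{0,1\}$. We define operations on $\{0,1,2\}$ by
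\begin{align*}
f_q(\bm u)&=\begin{cases}
2&\text{if $\bm u$ is not admissible},\\
1&\text{if $\bm u$ is admissible, and $u_0=1$ or $\bm u$ has at least three entries $1$},\\
0&\text{otherwise},
\end{cases}\\
h(x,y,z)&=\begin{cases}2&\text{if }y=z=2,\\ x&\text{otherwise}.\end{cases}
\end{align*}
These operations are conservative. The operation $h$ is needed only for congruence distributivity. We have $f_q(\bm u)\geq u_0$ for all $\bm u$. Since $2q-2\geq4$, the definition also gives the following.
\begin{enumerate}[(a)]
\item If $f_q(\bm u)=0$, then $u_0=0$ and $\bm u$ has at most two non-zero entries. If moreover $\bm u$ has an entry $2$, then all its other entries are $0$.
\item If $f_q(\bm u)=1$ and $u_0=0$, then $\bm u$ has at least three entries $1$. If moreover $\bm u$ has an entry $2$, then $\bm u=\pi_{ij}(0,1,2)$ for some $i\sim j$.
\end{enumerate}

\begin{lemma}\label{lem:satisfies}
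$\Clo(f_q)\models\Sigma_q$, with $g=\max$.
\end{lemma}
\begin{proof}
We show that $f_q(\pi_{ij}(x,y,z))=\max(x,y)$. If $x=2$ or $y=2$, the tuple has at least two entries $2$ and is not admissible. Otherwise it is admissible for every $z$. If $x=1$, its entry at position $0$ is $1$. If $(x,y)=(0,1)$, it has at least four entries $1$. If $x=y=0$, its only possible non-zero entry is at position $i$.
\end{proof}

\subsection{Independence}
We use four relations on $\{0,1,2\}$:
\begin{gather*}
U=\{0,1\},\qquad Q=\{0,1\}^2\setminus\{(0,0)\},\qquad R=\{0,1,2\}^2\setminus\{(0,1)\},\\
S=\big(\{0,2\}^2\times\{0\}\big)\cup\big(\{1,2\}^2\times\{1\}\big)\cup\{(0,2,1),(2,0,1)\}.
\end{gather*}

\begin{lemma}\label{lem:relations}
The operations $h$ and $f_q$, for $q\geq3$, preserve $U$, $Q$, $R$ and $S$.
\end{lemma}
\begin{proof}
On $\{0,1\}$, the operation $h$ is the first projection. In general, it returns its first argument or $2$. The relation $R$ is closed under changing entries to $2$, and $S$ is closed under changing its first two entries to $2$. So $h$ preserves all four relations.

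The operation $f_q$ preserves $U$, and it preserves $Q$ because $f_q(\bm u)\geq u_0$. Suppose that $(a_i,b_i)\in R$ for all $i$, but $f_q(\bm a)=0$ and $f_q(\bm b)=1$. Then $a_0=0$ and $b_0\neq2$, so $b_0=0$. By~(b), $\bm b$ has three entries $1$. The tuple $\bm a$ is non-zero at these positions, which contradicts~(a). So $f_q$ preserves $R$.

Now let $(a_i,b_i,e_i)\in S$ for all $i$. Then $f_q(\bm e)\in\{0,1\}$. The pairs $(e_i,a_i)$ and $(e_i,b_i)$ lie in $R$, so $f_q(\bm e)=0$ implies $f_q(\bm a),f_q(\bm b)\in\{0,2\}$. By the symmetry of $S$, it remains to exclude that
\[f_q(\bm e)=1,\qquad f_q(\bm a)=0,\qquad f_q(\bm b)\neq2.\]
In this situation $a_0=0$ and $b_0\neq2$, so $b_0=e_0=0$. Since $b_i=1$ implies $a_i\neq0$, the tuple $\bm b$ has at most two entries $1$ by~(a). Hence $f_q(\bm b)=0$, and the roles of $\bm a$ and $\bm b$ are now symmetric.

By~(b), there are three positions $i$ with $e_i=1$. By~(a), not all three have $(a_i,b_i)=(1,1)$. So one of them has $a_i=2$ or $b_i=2$, say $a_i=2$. By~(a) again, $\bm a$ is $0$ at the other two positions. Then $\bm b$ is $2$ at both of them and is not admissible, a contradiction.
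\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:key}
Let $p\geq3$, and let $\clo E$ be the clone generated by $h$ and all $f_q$ with $q\neq p$. Then $\clo E\not\models\Sigma_p$.
\end{lemma}
\begin{proof}
For $s\in\clo E$ with arguments indexed by $\{0\}\cup V_p$, and for $k\sim l$ in $V_p$, put
\[s[k,l]=s(\pi_{kl}(0,1,2)),\qquad s[*]=s(0,1,\dots,1),\]
where the $0$ in the last tuple is at position $0$. Call $s$ \emph{good} if $s[k,l]=1$ for all $k\sim l$. Every commutative $g\in\clo E$ has $g(0,1)=1$, since it preserves $Q$. So if $f,g\in\clo E$ satisfy $\Sigma_p$, then $f$ is good. We show that $\clo E$ has no good operation.

By Lemma~\ref{lem:relations}, every $s$ has the following properties.
\begin{enumerate}[({F}1)]
\item $s[*]\in\{0,1\}$. If $s[*]=0$, then $s[k,l]\neq1$ for all $k\sim l$.
\item If $s[l,k]=0$, then $s[k,m]\neq1$ and $s[m,k]\neq1$ for all $m\sim k$.
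\item If $s[*]=1$ and $s[k,l]=0$, then $s[l,k]=2$.
\item If $s[*]=1$ and $s$ is not good, then $s[k,l]=2$ for some $k\sim l$.
\end{enumerate}
Indeed, (F1) follows from the preservation of $U$ and $R$. The tuple $\pi_{lk}(0,1,2)$ is $0$ only at the positions $0$ and $k$, where $\pi_{km}(0,1,2)$ and $\pi_{mk}(0,1,2)$ are not $1$. So (F2) follows from $R$ as well. Read position by position, the three tuples in (F3) give the triples $(0,0,0)$, $(2,0,1)$, $(0,2,1)$ and $(1,1,1)$, all of which lie in $S$. Finally, (F4) follows from (F3).

We argue by induction on terms. No projection is good, and if $h(s_1,s_2,s_3)$ is good, then so is $s_1$. It remains to consider a good operation $f_q\circ(s_i)_{i\in\{0\}\cup V_q}$ in which no $s_i\in\clo E$ is good, and to prove that $q=p$.

For $k\sim l$ in $V_p$, let $\bm u^{kl}=(s_i[k,l])_{i\in\{0\}\cup V_q}$, so that $f_q(\bm u^{kl})=1$. Then $s_0[k,l]$ is never $2$. So $s_0[*]=0$ by (F4), and $s_0[k,l]=0$ for all $k\sim l$ by (F1). Thus (b) applies to every $\bm u^{kl}$.

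\textbf{Step 1}: \textit{$s_i[*]=1$ for all $i\in V_q$.} Suppose that $s_j[*]=0$ for some $j\in V_q$. By (b) and (F1), there is an $i\in V_q$ with $s_i[*]=1$. Consider any such $i$. By (F4), some $\bm u^{kl}$ has the entry $2$ at position $i$. By (F1), its entry at position $j$ is not $1$. So (b) gives $i\sim j$ and $\bm u^{kl}=\pi_{ij}(0,1,2)$. This tuple has the entry $1$ at position $-j$, so $s_{-j}[*]=1$ by (F1). We may therefore repeat the argument with $i=-j$ and obtain $-j\sim j$, which is false.

\textbf{Step 2}: \textit{Active edges.} Call an edge $\{k,l\}$ of $V_p$ \emph{active} if $s_i[k,l]\neq1$ or $s_i[l,k]\neq1$ for some $i\in V_q$. We claim that for an active edge there are $i\sim j$ in $V_q$ with
\begin{equation}\label{eq:active}
\bm u^{kl}=\pi_{ij}(0,1,2)\qquad\text{and}\qquad\bm u^{lk}=\pi_{ji}(0,1,2).
\end{equation}
By Step~1 and (F3), one of the two tuples has an entry $2$. By symmetry and (b), we may assume $\bm u^{kl}=\pi_{ij}(0,1,2)$. From $s_j[k,l]=0$ we get $s_j[l,k]=2$ by (F3), so $\bm u^{lk}=\pi_{ji'}(0,1,2)$ for some $i'$. From $s_{i'}[l,k]=0$ we get $s_{i'}[k,l]=2$ in the same way, so $i'=i$.

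\textbf{Step 3}: \textit{A graph homomorphism.} For $k\in V_p$, let
\[\Lambda(k)=\{i\in V_q\mid s_i[l,k]=0\text{ for some }l\sim k\}.\]
For an active edge as in~\eqref{eq:active}, we have
\begin{equation}\label{eq:labels}
i\in\Lambda(k),\qquad j\in\Lambda(l),\qquad\Lambda(k)\cup\Lambda(l)=\{i,j\}.
\end{equation}
The last equality holds because, by (F2), every $i'\in\Lambda(k)\cup\Lambda(l)$ has $s_{i'}[k,l]\neq1$.

By Step~1 and (F4), every $i\in V_q$ has $s_i[k,l]=2$ for some $k\sim l$, and then $i\in\Lambda(k)$ by~\eqref{eq:active}. So the sets $\Lambda(k)$ cover $V_q$. If $\Lambda(k)\neq\emptyset$, then all edges at $k$ are active by (F2), and so $\Lambda(l)\neq\emptyset$ for all $l\sim k$. As $V_p$ is connected, all edges are active and every $\Lambda(k)$ has one or two elements.

Suppose that $|\Lambda(k)|=2$. Then $\Lambda(l)\subseteq\Lambda(k)$ for all $l\sim k$ by~\eqref{eq:labels}. So $V_q=\Lambda(k)\cup\Lambda(-k)$ has at most four elements, contrary to $q\geq3$. Hence $\Lambda(k)=\{\lambda(k)\}$ for a surjective map $\lambda\colon V_p\to V_q$, which preserves $\sim$ by~\eqref{eq:labels}. Surjectivity gives $p\geq q$. The clique $\{1,\dots,p\}$ is mapped to a clique of size $p$, which gives $p\leq q$. So $q=p$, as required.
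\end{proof}

\begin{proposition}\label{prop:embedding}
For $I\subseteq\{4,5,\dots\}$, let $\clo E_I=\Clo(\{h,f_3\}\cup\{f_q\mid q\in I\})$. Then
\[\clo E_I\lem\clo E_J\iff I\subseteq J.\]
Every $\clo E_I$ is conservative, contains $\max$, and is the clone of an algebra in a congruence distributive variety.
\end{proposition}
\begin{proof}
If $I\subseteq J$, then $\clo E_I\subseteq\clo E_J$. If $p\in I\setminus J$, then $\clo E_I\models\Sigma_p$ by Lemma~\ref{lem:satisfies}, and $\clo E_J\not\models\Sigma_p$ by Lemma~\ref{lem:key}.

The generators are conservative, and $\max$ is a minor of $f_3$. Let $e(x,y,z)$ be the minor of $f_3$ with $y$ at position $1$, with $z$ at the positions $\pm3$, and with $x$ elsewhere. Then
\[e(x,y,x)=x,\qquad e(x,x,y)=h(x,y,y),\qquad e(x,y,y)=\max(x,y).\]
Put $d_1=h$, $d_2=e$, $d_3(x,y,z)=e(z,y,x)$ and $d_4(x,y,z)=h(z,y,x)$. These operations satisfy $d_i(x,y,x)\approx x$ for all $i$, and
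\[d_1(x,x,y)\approx x,\qquad d_i(x,y,y)\approx d_{i+1}(x,x,y)\quad(i\leq3),\qquad d_4(x,y,y)\approx y.\]
So they are directed J\'onsson terms, which imply congruence distributivity~\cite{KKMM}.
\end{proof}

\section{Main results}\label{sec:main}

We now combine the results of the previous sections.

\begin{theorem}\label{thm:malcev}
The Mal'cev clones over an $n$-element set form finitely many minor-equivalence classes if and only if $n\leq4$. More precisely:
\begin{enumerate}
\item On a four-element set, all but finitely many idempotent Mal'cev clones are minor-equivalent to $\clo Z_2$ or to $\clo Z_4$.
\item For $n\geq5$ there are exactly $\aleph_0$ classes, and they contain an infinite strictly ascending chain.
\end{enumerate}
The same statements about the number of classes hold for clones with a quasi Mal'cev operation.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bop}, a clone on $n$ elements with a quasi Mal'cev operation is minor-equivalent to an idempotent Mal'cev clone on at most $n$ elements.

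On at most four elements, only finitely many such clones come from algebras with Abelian centralizers, by Proposition~\ref{prop:abelian}. All others are minor-equivalent to $\clo Z_2$ or $\clo Z_4$, by Lemma~\ref{lem:twocases} and Propositions~\ref{prop:noncentral} and~\ref{prop:central}. This proves (1) and the finiteness for $n\leq4$.

By Lemma~\ref{lem:akmalcev}, $\clo A_1\lem\clo A_2\lem\cdots$ are Mal'cev clones on five elements. By Proposition~\ref{prop:chain}, the condition $\Theta_{k+1}$ holds in $\clo A_{k+1}$ and fails in $\clo A_k$, so the chain is strict. Lemma~\ref{lem:padding} transfers it to every $n\geq5$. Finally, every Mal'cev clone on a finite set is of the form $\Pol(\Gamma)$ for a finite set $\Gamma$~\cite{AMM}, so there are at most countably many classes.
\end{proof}

The last sentence of the proof also shows that the ascending chain is realized by structures with finite signatures.

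As in~\cite{FKRV}, let $\clo B_2$ be the clone of idempotent operations on $\{0,1\}$ that preserve $Q=\{0,1\}^2\setminus\{(0,0)\}$.

\begin{theorem}\label{thm:continuum}
For every $n\geq3$, there is an order embedding of $(\mathcal P(\N),\subseteq)$ into $\Pn$ whose image lies below the class of $\clo B_2$. Consequently
\[|\Pn|=|\Pfin|=2^{\aleph_0},\]
and each of the posets $(\mathcal P(\N),\subseteq)$, $\Pn$ and $\Pfin$ embeds into each of the others.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:embedding} gives the embedding for $n=3$, and $\Pthree\subseteq\Pn\subseteq\Pfin$ by Lemma~\ref{lem:padding}. By Lemma~\ref{lem:relations}, restriction to $\{0,1\}$ maps every $\clo E_I$ into $\clo B_2$. Up to renaming symbols, there are countably many minor conditions. By Theorem~\ref{thm:bop}(1), sending a clone to the set of minor conditions that it satisfies therefore embeds $\Pfin$ into $(\mathcal P(\N),\subseteq)$.
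\end{proof}

The bound $n\geq3$ is optimal, since $\mathfrak P_2$ is countable. It follows from the theorem that $\Pthree$ contains a copy of every countable poset, a chain ordered like the real numbers, and an antichain of size $2^{\aleph_0}$.

\section{Concluding Remarks and Future Directions}\label{sec:future}

Theorem~\ref{thm:malcev} shows that four is the largest domain size for which the Mal'cev clones can be described by a finite list, as in~\cite{FKRV}. We have not computed that list. By Section~\ref{sec:four}, only the algebras with Abelian centralizers remain to be examined.

\begin{problem}
Determine the finite poset of Mal'cev clones over a four-element set up to minor-equivalence.
\end{problem}

Theorem~\ref{thm:continuum} rules out a countable list as an answer to~\cite[Problem~9.1]{FKRV}, even for conservative clones with J\'onsson terms. Our proof uses the relation $R$, whose restriction to $\{0,1\}$ is a linear order. It therefore says nothing about congruence $k$-permutability, which is another natural weakening of the Mal'cev condition.

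\begin{problem}
Is there a $k$ such that the clones of three-element algebras in congruence $k$-permutable varieties form uncountably many classes? If so, what is the least such $k$?
\end{problem}

Finally, our embeddings do not decide the known question of whether $\Pfin$ is a lattice.

\begin{thebibliography}{99}

\bibitem{AMM} E.~Aichinger, P.~Mayr, and R.~McKenzie. On the number of finite algebraic structures. \emph{J. Eur. Math. Soc.} 16(8):1673--1686, 2014.

\bibitem{BK} L.~Barto and M.~Kapytka. Multisorted Boolean clones determined by binary relations up to minion homomorphisms. \emph{Algebra Universalis} 86(1), 2025.

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223(1):363--398, 2018.

\bibitem{BSV} M.~Bodirsky, F.~Starke, and A.~Vucaj. Smooth digraphs modulo primitive positive constructability and cyclic loop conditions. \emph{Internat. J. Algebra Comput.} 31(5):929--967, 2021.

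\bibitem{BV} M.~Bodirsky and A.~Vucaj. Two-element structures modulo primitive positive constructability. \emph{Algebra Universalis} 81(2):20, 2020.

\bibitem{BVZ} M.~Bodirsky, A.~Vucaj, and D.~Zhuk. The lattice of clones of self-dual operations collapsed. \emph{Internat. J. Algebra Comput.} 33(4):717--749, 2023.

\bibitem{Bulatov} A.~A. Bulatov. Three-element Mal'tsev algebras. \emph{Acta Sci. Math. (Szeged)} 71(3--4):469--500, 2005.

\bibitem{Carbonnel} C.~Carbonnel. The meta-problem for conservative Mal'tsev constraints. In \emph{Proceedings of the 30th AAAI Conference on Artificial Intelligence}, 2016.

\bibitem{FKRV} S.~Fioravanti, M.~Kompatscher, B.~Rossi, and A.~Vucaj. Mal'cev clones over a three-element set up to minor-equivalence. arXiv:2508.06918, 2025.

\bibitem{FM} R.~Freese and R.~McKenzie. \emph{Commutator Theory for Congruence Modular Varieties}. LMS Lecture Note Series 125, Cambridge University Press, 1987.

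\bibitem{Idziak} P.~M. Idziak. Clones containing Mal'tsev operations. \emph{Internat. J. Algebra Comput.} 9(2):213--226, 1999.

\bibitem{Juhrich} L.~Juhrich. On abstract and concrete minions. arXiv:2503.13692, 2025.

\bibitem{KKMM} A.~Kazda, M.~Kozik, R.~McKenzie, and M.~Moore. Absorption and directed J\'onsson terms. In \emph{Don Pigozzi on Abstract Algebraic Logic, Universal Algebra, and Computer Science}, pages 203--220. Springer, 2018.

\bibitem{KS} K.~A. Kearnes and \'A.~Szendrei. Clones of algebras with parallelogram terms. \emph{Internat. J. Algebra Comput.} 22(1):1250005, 2012.

\bibitem{Kompatscher} M.~Kompatscher. The subpower membership problem of 2-nilpotent algebras. In \emph{Proceedings of STACS}, 2024.

\bibitem{MS} S.~Meyer and F.~Starke. Finite simple groups in the primitive positive constructability poset. arXiv:2409.06487, 2024.

\bibitem{Olsak} R.~Ol\v{s}\'ak. Products of Boolean clones up to minion homomorphisms. arXiv:2610.12484, 2026.

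\bibitem{Post} E.~L. Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Annals of Mathematics Studies 5, Princeton University Press, 1941.

\bibitem{VZ} A.~Vucaj and D.~Zhuk. Submaximal clones over a three-element set up to minor-equivalence. \emph{Algebra Universalis} 85(2):22, 2024.

\bibitem{Wynne} P.~Wynne. Structure and complexity of 2-nilpotent Mal'cev algebras. arXiv:2608.18917, 2026.

\bibitem{YM} Yu.~I. Yanov and A.~A. Muchnik. On the existence of $k$-valued closed classes that have no bases. \emph{Dokl. Akad. Nauk SSSR} 127:44--46, 1959.

\end{thebibliography}

\end{document}
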